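\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newcommand{\D}{\mathsf{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ann}{ann}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{fact}[subsection]{Fact}
\newtheorem{example}[subsection]{Example}
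\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}

\begin{document}

\title[Test modules need arbitrarily many generators]{Test modules for the complete intersection property need arbitrarily many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briggs, Grifo and Pollitz showed that an equipresented local ring with infinite residue field is a complete intersection if and only if its artinian hypersurface quotients are proxy small. They expected the same test to work without the equipresented hypothesis.

We prove that it works for all standard graded algebras over an algebraically closed field. In general it fails, and so does every test using modules with a bounded number of generators: for each $r$ we construct an artinian local ring that is not a complete intersection, over which every module generated by $r$ elements is proxy small.
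\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Auslander, Buchsbaum and Serre \cite{AB,Serre}, a single cyclic module decides whether a local ring $R$ is regular: one asks whether the residue field is small in the derived category $\D(R)$. For complete intersections the relevant property is proxy smallness. Dwyer, Greenlees and Iyengar \cite{DGI} and Pollitz \cite{Pol} proved that $R$ is a complete intersection exactly when all complexes with finitely generated homology are proxy small; see also \cite{BILP}.

Briggs, Grifo and Pollitz \cite{BGP} looked for modules that can take over the role of the residue field. Their main theorem concerns equipresented rings, those whose minimal relations all have the same order. If such a ring is not a complete intersection, then it has a finite length module that is not proxy small, and when the residue field is infinite this module can be taken to be an artinian hypersurface quotient. They obtain the same conclusion for rings with large enough cohomological support, and they expect hypersurface quotients to suffice in general. Later work includes lower bounds on cohomological supports \cite{BGP2}, and further cases of the parallel question for quasi-projective dimension \cite{CHY}.

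Our main result is that no class of modules with boundedly many generators can serve as a test.

\begin{introthm}[see Theorem \ref{t:main}]\label{i:1}
For every positive integer $r$ there are a field $k$ of characteristic zero and an artinian standard graded $k$-algebra $R$ such that
\begin{enumerate}
\item $R$ is not a complete intersection;
\item every $R$-module generated by at most $r$ elements is proxy small.
\end{enumerate}
\end{introthm}

The modules in (2) need not be graded, and their relations are unrestricted. The case $r=1$ already contradicts the expectation in \cite{BGP}. The proof uses the arithmetic of $k$, and for graded rings this cannot be avoided, because of the following extension of the theorem in \cite{BGP} to relations of arbitrary degrees.

\begin{introthm}[see Theorem \ref{t:graded}]\label{i:2}
Let $R$ be a standard graded algebra over an algebraically closed field, localized at its irrelevant ideal. Then $R$ is a complete intersection if and only if its artinian hypersurface quotients are proxy small.
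\end{introthm}

The rings in Theorem \ref{i:1} have the form $A/(f_1,\dots,f_c)$. Here $A$ is the coordinate ring of a star configuration whose hyperplanes are permuted by a Galois group, and the $f_i$ are generic quadrics. We show that every nonfree module with few generators finitely builds the residue field over $A$.

Section \ref{s:koszul} gives criteria for building the residue field. Sections \ref{s:quadrics} and \ref{s:star} establish the properties we need of the quadrics and of the star configuration. Theorem \ref{i:1} is proved in Section \ref{s:main} and Theorem \ref{i:2} in Section \ref{s:examples}, which ends with what remains open.

\section{Proxy small objects and Koszul complexes}\label{s:koszul}

We write $\thick_R M$ for the smallest thick subcategory of $\D(R)$ containing $M$. The complex $M$ is \emph{proxy small} if $\thick_RM$ contains a perfect complex with the same support as $M$.

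\begin{fact}\label{f:proxy}
A nonzero finite length module $M$ over a local ring $R$ is proxy small if and only if $\thick_RM$ contains the Koszul complex on generators of the maximal ideal \cite[Section 4]{DGI}.
\end{fact}

\begin{notation}\label{n:koszul}
Let $Q=k[x_1,\dots,x_e]$ and $\m=(x_1,\dots,x_e)$. Finite length modules are understood to be supported at $\m$. For a $Q$-module $M$, let $\Kos(M)=M\otimes_k\bigwedge(\varepsilon_1,\dots,\varepsilon_e)$ be the Koszul complex, with $\partial\varepsilon_i=x_i$, and let $\h(M)$ be its homology. When $M$ is graded, $M_j\otimes\bigwedge^i$ has \emph{coefficient degree} $j$ and \emph{internal degree} $i+j$.

Let $f=f_1,\dots,f_c$ be a regular sequence of quadrics, $c\geqslant2$, and set $P=Q/(f)$. Choose $z_a\in\Kos_1(Q)$ with linear coefficients such that $\partial z_a=f_a$. Set
\[
\Gamma=\textstyle\bigwedge(z_1,\dots,z_c)\qquad\text{and}\qquad \zeta=z_1\cdots z_c .
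\]
With zero differential on $\Gamma$, the map $\Gamma\to\Kos(P)$ is a quasi-isomorphism of dg algebras. Thus $\h(P)$ lies in coefficient degrees at most $c$.
\end{notation}

\begin{notation}\label{n:setup}
For the rest of this section, $J\subseteq Q$ is an ideal generated in degree $n\geqslant e+c$ with a linear resolution, and $A=Q/J$. We assume that $f$ is $A$-regular and that $R=A/(f)$ satisfies $\m^{n+c}R=0$. We fix a finitely generated $R$-module $M$.

Choose a graded space $B\subseteq\Kos(A)$ of cycles of coefficient degree $n-1$ that maps isomorphically onto $\h_{\geqslant1}(A)$. The elements of internal degree at least $2n$ span an acyclic dg ideal of $\Kos(A)$. This ideal contains $B^2$, and it annihilates $\Kos(M)$ since $2n-e\geqslant n+c$. The quotient dg algebra $\overline{\Kos}(A)$ contains
\[
\Lambda=k\ltimes B
\]
as a quasi-isomorphic dg subalgebra. The actions of $\Lambda$ and $\Gamma$ on $\Kos(M)$ commute in the graded sense.
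\end{notation}

The first lemma is the ascent argument of \cite[Section 9]{DGI}.

\begin{lemma}\label{l:ascent}
If $k\in\thick_AM$, then $M$ is proxy small over $R$.
\end{lemma}

\begin{proof}
We have $\Kos(A)\in\thick_Ak\subseteq\thick_AM$, so $\Kos(R)\in\thick_R(R\otimes_A^{\mathsf L}M)$. The complex $R\otimes^{\mathsf L}_AM$ has bounded homology, and each homology module is a finite sum of copies of $M$. Hence it lies in $\thick_RM$.
\end{proof}

We shall build $k$ by splitting it off a complex made from $\Kos(M)$. For high syzygies over Golod rings such splittings are used in \cite{KM}.

\begin{lemma}\label{l:cycle}
Assume $k\notin\thick_AM$, and let $G$ be a dg $\Lambda$-module in $\thick_\Lambda\Kos(M)$. Then every cycle $z\in G$ with $Bz=0$ belongs to $\partial G+BG$.
\end{lemma}

\begin{proof}
We may take $z$ homogeneous. If the claim fails, choose a homogeneous functional on $G$ vanishing on $\partial G+BG$ but not on $z$. It shows that $kz$ is a dg $\Lambda$-direct summand of $G$, so $k\in\thick_\Lambda\Kos(M)$. Restriction from $\overline{\Kos}(A)$ to $\Lambda$ is an equivalence of derived categories, so the same containment holds over $\overline{\Kos}(A)$. Restricting to $A$ gives $k\in\thick_A\Kos(M)\subseteq\thick_AM$, a contradiction.
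\end{proof}

Let $X\subseteq M$ be a submodule with $\m^{n-1}X=0$ and $\m^{n-1}M\subseteq X$. Multiplication by a homogeneous $b\in B$ then induces a $\Gamma$-linear chain map from a shift of $\Kos(M/X)$ to $\Kos(X)$. Let $b_1,\dots,b_q$ be a homogeneous basis of $B$, and let $\delta$ be the connecting morphism of $0\to X\to M\to M/X\to0$.

\begin{lemma}\label{l:split}
If $k\notin\thick_AM$, then the following morphism has a section in $\D(\Gamma)$:
\[
\rho=(\delta,b_1,\dots,b_q)\colon\ \Sigma^{-1}\Kos(M/X)\oplus\bigoplus_{i}\Sigma^{|b_i|}\Kos(M/X)\longrightarrow\Kos(X).
\]
\end{lemma}

\begin{proof}
Take a semifree $\Gamma$-resolution of $\Kos(X)$, in nonnegative degrees and with finitely many basis elements in each degree. Let $F$ be the dg submodule generated by the basis elements of degree at most $2e+2$. Applying $\Hom_\Gamma(F,\Kos(-))$ to $0\to X\to M\to M/X\to0$ gives an exact sequence of dg $\Lambda$-modules
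\[
0\to G_X\to G\to G_{M/X}\to0,\qquad\text{with } BG_X=0 \text{ and } BG\subseteq G_X.
\]
Koszul complexes lie in degrees $0,\dots,e$. So in degrees at least $-e$, the homology of these three complexes computes morphisms out of $\Kos(X)$ in $\D(\Gamma)$. Also, $G$ has a finite filtration whose quotients are shifts of $\Kos(M)$.

Choose a graded space of cycles in $G_{M/X}$ mapping isomorphically onto its homology, and let $G'\subseteq G$ be the preimage. This is a quasi-isomorphic dg $\Lambda$-submodule. The augmentation $z\colon F\to\Kos(X)$ is a cycle of $G'$ killed by $B$. By Lemma \ref{l:cycle},
\[
z=\partial w+\textstyle\sum_ib_iw_i\qquad\text{with } w,w_i\in G'.
\]
The images of $w$ and the $w_i$ in $G_{M/X}$ are cycles, of degrees $1$ and $-|b_i|$. Read in the homology of $G_X$, the equation says that their classes form a section of $\rho$, up to signs.
\end{proof}

\section{Generic intersections of quadrics}\label{s:quadrics}

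\begin{fact}[Ananyan--Hochster {\cite[Theorem B]{AH}}]\label{f:AH}
For all $m$ and $c$ there is an integer $\beta(m,c)$ with the following property. Any $m$ forms of positive degree at most $c$, in any number of variables over an algebraically closed field, lie in a subalgebra generated by a regular sequence of at most $\beta(m,c)$ forms.
\end{fact}

\begin{notation}\label{n:quadrics}
Fix $c\geqslant2$ and $e\geqslant \beta(c+2c^3,c)+c+3$, and set $d=e-c$. Let $f_1,\dots,f_c$ be quadrics in $e$ variables whose coefficients are algebraically independent over $\mathbb Q$, and let $k_0$ be the field that these coefficients generate. The variety $Y\subseteq\mathbb P^{e-1}_{k_0}$ they define is a smooth complete intersection. We use Notation \ref{n:koszul} over arbitrary extensions $k$ of $k_0$.

Every nontrivial linear combination of the $f_a$ has rank greater than $e-c$. Otherwise its radical would contain a nonzero common zero of $c-1$ complementary quadrics over $\overline k$, and this would be a singular point of $Y$.
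\end{notation}

\begin{lemma}\label{l:anisotropic}
Suppose $k$ is contained in a purely transcendental extension $k'$ of $k_0$. If $W\subseteq k^e$ is a subspace of dimension at most $c$, then $f$ has no nontrivial common zero in $W\otimes_k\overline k$.
\end{lemma}

\begin{proof}
We may assume $k=k'$. Then $Y_k$ is the generic fibre of the universal intersection of $c$ quadrics over a subfield of $k$. The total space of that family is a vector bundle over $\mathbb P^{e-1}$, so its Chow groups are generated by powers of the hyperplane class. They surject onto the Chow groups of $Y_k$. Hence every closed point of $Y_k$ has degree divisible by $2^c$.

Suppose $W$ is a counterexample of least dimension. No rational hyperplane of $\mathbb P(W)$ meets $Y$, so $Y\cap\mathbb P(W)$ is finite. By B\'ezout's theorem it has at most $2^{c-1}$ geometric points, a contradiction.
\end{proof}

\begin{fact}\label{f:ext}
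We recall the cohomology of $P$; see \cite{Sj} and \cite[Section 10.2]{IFR}. The algebra $\cS=\Ext_\Gamma(k,k)$ is a polynomial ring on classes $\chi=\chi_1,\dots,\chi_c$ of cohomological and internal degree two. It is a central subalgebra of $\Ext_P(k,k)$. The latter is the Clifford algebra over $\cS$ generated by $\Ext^1_P(k,k)=Q_1^*=k^e$, with relations
\[
p^2=\textstyle\sum_af_a(p)\chi_a\qquad\text{for } p\in k^e,
\]
for a suitable choice of $\chi$. In particular it is $\cS$-free, and it reduces to $\bigwedge k^e$ modulo $(\chi)$. For each $P$-module $X$, adjunction gives a natural $\cS$-linear isomorphism $\Ext_P(X,k)\cong\Ext_\Gamma(\Kos(X),k)$.
\end{fact}

Call a graded $\cS$-module \emph{elementary} if it is a finite direct sum of shifts of $\cS$ and $k$. By the Krull--Schmidt theorem, graded direct summands of elementary modules are elementary.

\begin{lemma}\label{l:elementary}
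The $\cS$-module $\Ext_P(P/\m^{c+1}P,k)$ is elementary.
\end{lemma}

\begin{proof}
The homology of $\Kos(\m^{c+1}P)$ is its space of cycles of coefficient degree $c+1$. A bigraded projection onto that space is a $\Gamma$-linear quasi-isomorphism to a sum of shifts of $k$. Thus $\Ext_P(\m^{c+1}P,k)$ is $\cS$-free, and so is $\Ext_P^{\geqslant1}(P/\m^{c+1}P,k)$. The module $\Ext^2_P(P/\m^{c+1}P,k)$ vanishes in internal degree two, so $\chi$ annihilates $\Ext^0$.
\end{proof}

\begin{lemma}\label{l:clifford}
Let $p_1,\dots,p_i$ be a basis of a subspace $W\subseteq k^e$ such that $f$ has no nontrivial common zero in $W\otimes_k\overline k$. Let $X$ be a $P$-module such that $\cE=\Ext_P(X,k)$ is elementary. If $\varphi\in\cE^0$ is not $\cS$-torsion, then $p_1\cdots p_i\varphi\notin(\chi)\cE$.
\end{lemma}

\begin{proof}
We may extend scalars to $\overline k$. The quotient $\cE'$ of $\cE$ by its $\cS$-torsion is a module over $\Ext_P(k,k)$, and it is $\cS$-free. Let $0\neq p\in W$. After a linear change of the $\chi_a$ we have $p^2=\chi_1$. Then $\cE'/(\chi_2,\dots,\chi_c)\cE'$ is torsion-free over $k[p]$, hence free. So $\cE'/(\chi)\cE'$ is free over $k[p]/(p^2)$.

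Over an algebraically closed field, a finite graded $\bigwedge W$-module with this property for all $p\neq0$ is free \cite{BGG,AAH}. The image of $\varphi$ in $\cE'/(\chi)\cE'$ is a nonzero element of lowest degree. It is therefore part of a basis, and $p_1\cdots p_i$ does not annihilate it.
\end{proof}

We next show that $\zeta$ acts nontrivially on the generators of any module with large support and few generators. Taylor expansion at a smooth point, used in the following lemma, is a device from the study of the strength of polynomials; compare \cite{Schmidt,CM}.

\begin{lemma}\label{l:taylor}
Assume $k$ is algebraically closed, and let $\p\subseteq\widehat Q=k[[x_1,\dots,x_e]]$ be a prime of height at most $h$. There are forms $g_1,\dots,g_m$ of positive degree at most $c$, with $m\leqslant c^2h$, such that $\p\subseteq(g_1,\dots,g_m)+\m^{c+1}$.
\end{lemma}

\begin{proof}
Write $g(x+y)=\sum_jg^{(j)}(x;y)$, where $g^{(j)}$ is homogeneous of degree $j$ in $y$. Let $O=\widehat Q/\p$, with fraction field $\Omega$. Let $\mathfrak Q\subseteq O[y]$ be generated by the $g^{(j)}$ with $g\in\p$ and $1\leqslant j\leqslant c$. The homomorphism $\widehat Q\to\Omega[[y]]$ given by $g\mapsto g(x+y)$ extends to the regular local ring $\widehat Q_\p$, whose maximal ideal has at most $h$ generators. Hence $\mathfrak Q\Omega[y]$ is generated by at most $ch$ forms.

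Fibre dimension is upper semicontinuous on the base for the projective $O$-scheme $\Proj(O[y]/\mathfrak Q)$. Its closed fibre is defined by the ideal $\q\subseteq Q$ generated by the homogeneous components of degree at most $c$ of the elements of $\p$. So $\q$ has height at most $ch$.

Choose a prime $\q'\supseteq\q$ of height at most $ch$, and a smooth closed point $p$ of its affine variety. At $p$ this prime is generated by at most $ch$ polynomials $w_i$. For a form $g\in\q$ of degree $j\leqslant c$, write $g(p+y)=\sum_ia_i(y)w_i(p+y)$ in $k[[y]]$. Comparing terms of degree $j$ shows that $g(y)$ lies in the ideal generated by the $w_i^{(l)}(p;y)$ with $1\leqslant l\leqslant c$.
\end{proof}

\begin{lemma}\label{l:zeta}
If $L$ is a $\widehat P$-module generated by $c$ elements and $\zeta\h_0(L)=0$ in $\h_c(L)$, then $\dim L\leqslant d-2$.
\end{lemma}

\begin{proof}
We may assume $k$ is algebraically closed. Suppose $\dim L\geqslant d-1$. The scheme $\Proj\operatorname{Sym}L\subseteq\mathbb P^{c-1}_{\widehat P}$ is proper and surjective over the support of $L$. So it has a closed point, necessarily over $\m$, at which its dimension is at least $d-1$. After a $k$-linear change of the generators $u_1,\dots,u_c$, this point is $(1:0:\dots:0)$. By Krull's theorem the cyclic module $L/(u_2,\dots,u_c)$ has dimension at least $d-c$. Hence $L$ has a quotient $\widehat Q/\p$ with $\p$ a prime of height at most $2c$, and $\zeta=0$ in $\h(\widehat Q/\p)$.

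Apply Lemma \ref{l:taylor} to $\p$, and then Fact \ref{f:AH} to the $f_a$ and $g_i$. We obtain a regular sequence $w$ of fewer than $e-c$ forms with $\p\subseteq(w)+\m^{c+1}$ and $f_a\in k[w]$. Each $f_a$ is a linear combination of the quadrics in $w$, plus a quadratic form in the linear members of $w$. By the rank bound in \ref{n:quadrics}, these $c$ linear combinations are independent. So $f$ is part of a minimal generating set of $(w)$.

Since $\h(Q/(w))$ is the exterior algebra on $(w)/\m(w)$, the class of $\zeta$ in it is nonzero. As $\zeta$ has coefficient degree $c$, it remains nonzero in $\h(Q/((w)+\m^{c+1}))$. But this ring is a quotient of $\widehat Q/\p$, a contradiction.
\end{proof}

The \emph{initial form} $v^*$ of a nonzero $v\in P^s$ is its nonzero homogeneous component of least degree. That degree is the \emph{order} of $v$.

\begin{proposition}\label{p:annihilators}
There is an integer $t_0$, independent of the extension $k$ of $k_0$, with the following property. If $L$ is a finite length $P$-module generated by $c$ elements and $\zeta\h_0(L)=0$, then there are $a,b\in\ann_PL$, of positive orders at most $t_0$, such that $a^*,b^*$ is a $P$-regular sequence.
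\end{proposition}

\begin{proof}
Suppose that each integer $t$ fails, as witnessed by a module $L_t=P^c/Z_t$ over a field $k_t$. For each basis vector $u_i$ of $P^c$ there is $y_{t,i}\in\Kos_{c+1}(P^c)$ such that all coefficients of $\zeta u_i-\partial y_{t,i}$ lie in $Z_t$. Let $\Phi_t$ be the matrix whose columns are these coefficients. Its $c\times c$ minors annihilate $L_t$.

Let $k$ be a nonprincipal ultraproduct of the $k_t$. Taking limits coefficient by coefficient gives a surjective ring homomorphism $\prod_tP_{k_t}\to\widehat{P_k}$. The limit $\Phi$ of the $\Phi_t$ has entries in $\m$, and its cokernel satisfies the hypothesis of Lemma \ref{l:zeta}. So the ideal $I_c(\Phi)$ of maximal minors has height at least two, as does its initial ideal. Choose $a,b\in I_c(\Phi)$ with $a^*,b^*$ a regular sequence.

These elements are limits of elements $a_t,b_t\in I_c(\Phi_t)$. Being a regular sequence is an open condition on pairs of forms of given degrees. Thus, for almost all $t$, the elements $a_t,b_t$ have the same orders as $a,b$, and their initial forms are a regular sequence. This contradicts the choice of $L_t$ for large $t$.
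\end{proof}

\section{Star configurations}\label{s:star}

For a finite list $U$ of linear forms and an integer $0\leqslant D\leqslant|U|+1$, let $J_D(U)$ be the ideal generated by all products of $|U|-D+1$ distinct members of $U$. In particular $J_0(U)=0$. Ideals of this kind define \emph{star configurations} \cite{GHM}. We write $\Pi U$ for the product of all members of $U$. A list is \emph{generic} over a field if its coefficients are algebraically independent over that field. Scalars are extended whenever necessary.

\begin{notation}\label{n:ring}
Let $\ell_1,\dots,\ell_N$ be generic over $k_0$, with $N>d$, and let $k'$ be the field generated over $k_0$ by their coefficients. The symmetric group $\mathfrak S_N$ acts on $k'$ by permuting the $\ell_i$. Let $k$ be the fixed field. By Galois descent, $J_d(\ell_1,\dots,\ell_N)$ is extended from an ideal $J$ of $Q=k[x_1,\dots,x_e]$. Set
\[
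n=N-d+1,\qquad A=Q/J,\qquad R=A/(f).
\]
Over $k'$, the ideal $J$ has height $d$, and it is generated by the maximal minors of the $n\times N$ matrix $(j^{\,i}\ell_j)$. The Eagon--Northcott complex \cite{EN} shows that $J$ has a linear resolution and $\binom Nn>d$ minimal generators, and that $A$ is Cohen--Macaulay of dimension $c$. Any $d$ of the $\ell_i$ are parameters on $P$, so $R$ is artinian and $f$ is $A$-regular. Since $A_\m$ is not a complete intersection, neither is $R$.
\end{notation}

This section proves the following.

\begin{proposition}\label{p:star}
Fix an integer $t$. For all sufficiently large $N$ the following hold.
\begin{enumerate}
\item $R_{n+c}=0$.
\item If $v_1,\dots,v_s\in P_\alpha$ are linearly independent, with $s\leqslant c$ and $1\leqslant\alpha\leqslant t$, then
\[
R_{n+c-1-\alpha}\cdot(v_1,\dots,v_s)=(R_{n+c-1})^{s}.
\]
\item If $a,b$ is a $P$-regular sequence of forms of degree at most $t$, then $(R/(a,b))_n=0$.
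\end{enumerate}
\end{proposition}

We first treat hyperplanes that are generic over the data in (2) and (3). Fix $j\geqslant0$. Let $L$ be a graded module, finitely generated in degree zero, over the polynomial ring $K[x_1,\dots,x_e]$. Set
\[
C_D(L,U)=\bigl(L/J_D(U)L\bigr)_{|U|-D+1+j}.
\]
For $D\geqslant1$ we have $J_D(U\cup\ell)=\ell J_D(U)+J_{D-1}(U)$. As in the Horace method \cite{Hir}, this gives an exact sequence
\begin{equation}\label{e:horace}
C_D(L,U)\xrightarrow{\ \ell\ }C_D(L,U\cup\ell)\longrightarrow C_{D-1}(L/\ell L,U)\longrightarrow0 .
\end{equation}
Here and in the next lemma $K$ may be any commutative ring.

\begin{lemma}\label{l:add}
Let $T$ be a further list of linear forms. Suppose $C_{D-|S|}(L/(S)L,U)=0$ for all nonempty $S\subseteq T$ with $|S|\leqslant D$.
\begin{enumerate}
\item If $D\geqslant1$, then $\Pi T\colon C_D(L,U)\to C_D(L,U\cup T)$ is surjective.
\item If $C_D(L,U)=0$, then $C_D(L,U\cup T)=0$.
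\end{enumerate}
\end{lemma}

\begin{proof}
For $D=0$, (2) holds because $L$ is generated in degree zero. For $D\geqslant1$ it follows from (1). Induct on $|T|$, writing $T=T'\cup\ell$. Part (2) for $T'$ gives $C_{D-1}(L/\ell L,U\cup T')=0$. Now (1) follows from \eqref{e:horace} and part (1) for $T'$.
\end{proof}

\begin{definition}
Let $K$ be a field containing $k_0$. We call $L$ \emph{$D$-good} if $C_D(L,U)=0$ for all sufficiently long lists $U$ that are generic over $K$. Modules of finite length are $D$-good for every $D$.
\end{definition}

\begin{notation}\label{n:limit}
Suppose that $L/\ell L$ is $(D-1)$-good for generic $\ell$. Take an infinite generic list $U_\infty$, and let $K_1=K(U_\infty)$. By \eqref{e:horace}, the dimension of $C_D(L,U)$ for finite $U\subseteq U_\infty$ is eventually nonincreasing in $|U|$. Hence all transition maps are bijective once $|U|$ is large. Let $\cC$ be the colimit, a finite dimensional $K_1$-space. Then $L$ is $D$-good exactly when $\cC=0$.

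Let $T$ be a finite list that is generic over $K_1$. The corresponding colimit for $U_\infty\cup T$ is $\cC\otimes_{K_1}K_1(T)$. For a finite $T'\subseteq U_\infty\cup T$ and $w\in L\otimes K_1[T]$ of degree $|T'|-D+1+j$, write
\[
[w/T']\in\cC\otimes_{K_1}K_1(T)
\]
for the class of $w\,\Pi U\in C_D(L,U\cup T')$, where $U\subseteq U_\infty$ is large and disjoint from $T'$. This is a $\cC$-valued rational function of the coefficients of $T$. Under rescaling or permuting the members of $T$, it transforms like the fraction $w/\Pi T'$.
\end{notation}

\begin{lemma}\label{l:poles}
Let $O$ be the local ring of $K_1[T]$ at a height one prime, and let bars denote reduction to its residue field. If $L/(\overline S)L$ is $(D-|S|)$-good for all nonempty $S\subseteq T'$ with $|S|\leqslant D$, then $[w/T']\in\cC\otimes_{K_1}O$.
\end{lemma}

\begin{proof}
A generator of the prime involves only finitely many members of $U_\infty$. Choose a large $U\subseteq U_\infty$ avoiding these members and $T'$. Then $U$ is generic over $K(\overline{T'})$. By Nakayama's lemma the hypothesis of Lemma \ref{l:add} holds over $O$. So $w\,\Pi U$ lies in the image of $C_D(L,U)\otimes O=\cC\otimes O$.
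\end{proof}

\begin{lemma}\label{l:good1}
Take $j=0$, and let $L$ be cyclic. If $D\geqslant2$ and $\dim L\leqslant\max(1,D-2)$, then $L$ is $D$-good.
\end{lemma}

\begin{proof}
First let $D=2$ and $\dim L=1$. Choose a linear parameter $x$. For large $i$, division by $x^i$ identifies $L_i$ with the finite algebra $(L_x)_0$. It suffices to show that the elements $(\ell/x)^{-1}$ span this algebra, as $\ell$ runs over the linear parameters. Let $y$ be a linear form divided by $x$. A functional vanishing on $(1-\lambda y)^{-1}$ for almost all scalars $\lambda$ vanishes on every power of $y$. In characteristic zero these powers span $(L_x)_0$ as $y$ varies, which proves this case.

Now let $D\geqslant3$, so that $\dim L\leqslant D-2$, and induct on $D$. Notation \ref{n:limit} applies. Take $T=\{\ell\}$, any $T'$ containing $\ell$, and $w\in L\otimes K_1$. We check the hypothesis of Lemma \ref{l:poles} at an arbitrary height one prime.

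If $\ell\notin S$, then $\dim L/(S)L\leqslant\max(0,D-|S|-2)$, which suffices. If $\ell\in S$, the quotient of $L$ by the other members of $S$ has dimension $d'\leqslant\max(0,D-|S|-1)$. If $d'=0$ there is nothing to prove. If $d'=1$, then $D-|S|\geqslant2$ and the induction hypothesis applies. If $d'\geqslant2$, then $\overline\ell$ lowers the dimension, because vanishing on a component of dimension at least two is a condition of codimension at least two on $\ell$. Again the induction hypothesis applies.

Thus $[w/T']$ has no poles, so it is a polynomial in the coefficients of $\ell$. It is homogeneous of degree $-1$, and hence zero. These classes span $\cC\otimes K_1(T)$, so $\cC=0$.
\end{proof}

A \emph{mild section} of dimension $D\geqslant1$ is a quotient $P'$ of $P_K$ by a regular sequence of $d-D$ linear forms, subject to the following condition when $D\geqslant2$: geometrically, $\Proj P'$ is smooth away from at most one ordinary double point. A linear form over an extension of $K$ is \emph{nearly generic} if its coefficients have transcendence degree at least $e-1$ over $K$.

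\begin{lemma}\label{l:mild}
Let $P'$ be a mild section of dimension $D\geqslant2$, and let $v_1,\dots,v_s\in P'_\alpha$ be linearly independent, with $s\leqslant c$. If $\ell$ is nearly generic, then $P'/(\ell)$ is a mild section in which the $v_i$ remain independent.
\end{lemma}

\begin{proof}
We may assume $K$ is algebraically closed. We first show that $Y'=\Proj P'$ is integral. It is a connected, reduced complete intersection. If $D\geqslant3$, it is normal. If $D=2$ and $Y'$ is reducible, then its only node separates it. By the residue theorem, all sections of $\omega_{Y'}=\mathcal O(c-2)$ would then vanish at the node, which is impossible as $c\geqslant2$. So $P'$ is a domain.

The form $\ell$ defines a point $H$ of codimension at most one in the dual of the linear span of $Y'$. In particular $\ell$ is a nonzerodivisor, which proves mildness when $D=2$. Let $D\geqslant3$. If $H$ contains the double point, then it is the generic hyperplane through that point. By Bertini's theorem $Y'\cap H$ is smooth elsewhere, and the double point stays ordinary. If $H$ avoids the singular locus and is tangent to $Y'$, then the dual variety is a hypersurface with generic point $H$. By biduality in characteristic zero \cite[Chapter 1]{GKZ}, the conormal variety maps birationally onto this hypersurface. So $H$ is tangent at a single point, with nondegenerate Hessian, and this gives one ordinary double point. In the remaining case $Y'\cap H$ is smooth.

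A nonzero form in $P'$ has finitely many linear factors up to scalars, as one sees from its divisor on the normalization of $Y'$. So the linear forms dividing some nonzero combination of the $v_i$ form a constructible subset of $P'_1$ of dimension at most $s$. Since $\dim_K P'_1\geqslant c+2$, a nearly generic form is not among them.
\end{proof}

Let $P'$ be a quotient of $P_K$ of dimension $D\geqslant0$ by a regular sequence of linear forms. For a list $T$ of $D$ linear forms, let $\Delta_T$ be the Jacobian determinant of the $e$ forms consisting of the equations of $P'$ followed by $T$. It has degree $c$, and it is multilinear and alternating in $T$. Euler's formula and Cramer's rule give $\m\Delta_T\subseteq(T)P'$, with coefficients polynomial in $T$.

\begin{lemma}\label{l:span}
Suppose any $D$ members of $U$ are parameters on $P'$. For $j=c$ we have $C_D(P',U)=0$. For $j=c-1$, the space $C_D(P',U)$ is spanned by the elements $\Delta_T\,\Pi(U\smallsetminus T)$ with $T\subseteq U$ and $|T|=D$.
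\end{lemma}

\begin{proof}
If $D=0$, then $P'$ has its socle in degree $c$, spanned by the Jacobian. If $|U|=D-1$, then $J_D(U)$ is the unit ideal. The other cases follow from \eqref{e:horace} by induction on $|U|$. Indeed, the elements with $\ell\notin T$ come from the left-hand term, and those with $\ell\in T$ map, up to sign, to the corresponding elements for $P'/(\ell)$.
\end{proof}

\begin{lemma}\label{l:good2}
Take $j=c-1$. Let $P'$ be a mild section of dimension $D\geqslant1$, and let $v_1,\dots,v_s\in P'_\alpha$ be linearly independent, with $s\leqslant c$ and $\alpha\geqslant1$. Then $L=(P')^s/P'(v_1,\dots,v_s)$ is $D$-good.
\end{lemma}

\begin{proof}
If $D=1$, then $P'/(\Pi U)$ is artinian Gorenstein with socle degree $|U|+c-1$. The $v_i$ are independent in this ring once $|U|>\alpha$. The perfect pairing into the socle gives $C_1(L,U)=0$.

Let $D\geqslant2$ and induct. By Lemma \ref{l:mild}, Notation \ref{n:limit} applies. Take $|T|=D$, let $u\in L$ be one of the standard generators, and set
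\[
\kappa=[\Delta_Tu/T].
\]
Fix a height one prime of $K_1[T]$, and choose $\ell_0\in U_\infty$ generic over $K(\overline T)$. Write $\ell_0\Delta_T=\sum_{\ell\in T}\ell w_\ell$ in $P'\otimes K_1[T]$. Then
\[
\kappa=\sum_{\ell\in T}[w_\ell u/T_\ell],\qquad\text{where } T_\ell=(T\smallsetminus\ell)\cup\ell_0 .
\]
Each member of $\overline{T_\ell}$ is nearly generic over the field generated over $K$ by the preceding ones. By Lemma \ref{l:mild} and induction, $L/(\overline S)L$ is $(D-|S|)$-good for every nonempty proper $S\subset T_\ell$. For $S=T_\ell$ it has finite length, since $\ell_0$ is generic. By Lemma \ref{l:poles}, $\kappa$ has no pole at our prime.

So $\kappa$ is a polynomial in the coefficients of $T$. It has degree zero in each member of $T$, and hence is constant. It is also alternating, and $D\geqslant2$, so $\kappa=0$. This means that $\Delta_T\,\Pi U\,u=0$ in $C_D(L,U\cup T)$ for large $U$. The list $U\cup T$ is generic, so the same holds with any $D$ of its members in the role of $T$. Lemma \ref{l:span} now gives $C_D(L,U\cup T)=0$.
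\end{proof}

\begin{proof}[Proof of Proposition \ref{p:star}]
Part (1) is in Lemma \ref{l:span}. The data in (2) and (3) are parametrized by a $k_0$-scheme $\Theta$ of finite type, a disjoint union of open subsets of affine spaces. To $\theta\in\Theta$ attach the module $L_\theta=P^s/P(v_1,\dots,v_s)$ with $j=c-1$, or the module $L_\theta=P/(a,b)$ with $j=0$. We must show that $C_d(L_\theta,\{\ell_1,\dots,\ell_N\})=0$ for all $\theta\in\Theta(k)$.

For $m\geqslant d$, let $\Theta_m$ be the set of $\theta$ such that
\[
C_{d-|S|}(L_\theta/(S)L_\theta,U)=0
\]
whenever $|S|\leqslant d$, $|U|=m$, and $S\cup U$ is generic over $k_0(\theta)$. For each value of $|S|$ this condition defines the projection to $\Theta$ of an open subset of the product of $\Theta$ with an affine space. So $\Theta_m$ is open. These sets increase with $m$ by Lemma \ref{l:add}, and they cover $\Theta$ by Lemmas \ref{l:good1}, \ref{l:mild} and \ref{l:good2}. Hence $\Theta=\Theta_m$ for some $m$.

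Put $q=\dim\Theta+1$, let $N\geqslant q(m+d)$, and let $\theta\in\Theta(k)$. We claim that any $m+d$ of the $\ell_i$ are generic over $k_0(\theta)$. The group $\mathfrak S_N$ fixes $\theta$, so if the claim fails for one such sublist then it fails for all of them. The coefficients of $q$ disjoint sublists would then have transcendence degree over $k_0$ at most
\[
\dim\Theta+q\bigl((m+d)e-1\bigr)<q(m+d)e,
\]
which is false. The claim follows. Now apply Lemma \ref{l:add}(2) with $U=\{\ell_1,\dots,\ell_m\}$ and $T$ the remaining forms.
\end{proof}

\section{Main result}\label{s:main}

Given $r$, set $c=\max(r,2)$ and choose $e$ and $f$ as in Notation \ref{n:quadrics}. Take $t_0$ from Proposition \ref{p:annihilators}, and put
\[
t=3t_0+c+1\qquad\text{and}\qquad \tau=t+1-2t_0=t_0+c+2 .
\]
Choose $N$ so large that Proposition \ref{p:star} holds for $t$ and that $n\geqslant\max(e+c,\,t+2)$. The rings $A$ and $R$ of Notation \ref{n:ring} then satisfy the assumptions of Notation \ref{n:setup}.

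\begin{theorem}\label{t:main}
The artinian ring $R$ is not a complete intersection. If $M$ is an $R$-module generated by at most $c$ elements, then either $M$ is free or $k\in\thick_AM$. In both cases $M$ is proxy small over $R$.
\end{theorem}

\begin{proof}
The first assertion was noted in \ref{n:ring}, and the last follows from the second by Lemma \ref{l:ascent}. Assume $k\notin\thick_AM$. We show that $M$ is free.

Write $M=F/Z$ with $F=P\otimes_kk^s$, $s\leqslant c$, and $Z\subseteq\m F$. Set
\[
E=\{u\in k^s : R_{n+c-1}u=0\text{ in }M\}.
\]

\emph{Step 1: if $v\in Z$ has order $\alpha\leqslant t$, then $v^*\in P\otimes E$.} Write $v^*=\sum v_i\otimes u_i$, with both the $v_i$ and the $u_i$ linearly independent. By Proposition \ref{p:star}(1) and (2), in $R^s$ we have
\[
R_{n+c-1-\alpha}\,v=R_{n+c-1-\alpha}\,v^*=\textstyle\bigoplus_iR_{n+c-1}u_i .
\]
So every $u_i$ lies in $E$.

\emph{Step 2: if $E=0$, then $M$ is free.} In this case $Z\subseteq\m^{c+2}F$ by Step 1. Let $Z_Q$ be the kernel of $Q^s\to M$. If $M$ is not free, there is $v\in Z_Q$ outside $(f,J)Q^s+\m Z_Q$. Subtracting an element of $(f)Q^s$, we may write $v=\sum x_iw_i$ with $w_i\in\m^{c+1}Q^s$. The cycle $z=\sum w_i\varepsilon_i$ of $\Kos(M)$ is killed by $\m^{n-1}$, and hence by $B$. The isomorphism $\h_1(M)\cong Z_Q/\m Z_Q$ sends $z$ to $v$, and it sends $B_1\Kos_0(M)$ into the image of $JQ^s$. This contradicts Lemma \ref{l:cycle}.

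\smallskip
From now on suppose $E\neq0$. We derive a contradiction. Choose a complement of $E$ in $k^s$, giving $F=F'\oplus F''$ with $F''=P\otimes E$. Put $\widetilde Z=Z+\m^{n-1}F$, let $Z''$ be its projection to $F''$, and set $L=F''/Z''$. This is a quotient of $M/\m^{n-1}M$ with $L/\m L=E$.

\emph{Step 3: the annihilator of $L$.} For $u\in E$, the cycle $\zeta u\in\Kos(M)$ is killed by $\m^{n-1}$, by the definition of $E$. By Lemma \ref{l:cycle} it is a boundary modulo $\m^{n-1}\Kos(M)$. Hence $\zeta\h_0(L)=0$. Proposition \ref{p:annihilators} provides $a,b\in\ann_PL$, of orders $\alpha,\alpha'\leqslant t_0$, such that $a^*,b^*$ is a regular sequence.

\emph{Step 4: an approximate splitting of $M$.} By Step 1 and $n-1>t$, we have $\widetilde Z\cap F'\subseteq\m^{t+1}F'$. So there is a well-defined $P$-linear map
\[
\psi\colon Z''\to F'/\m^{t+1}F',\qquad \psi(v'')=v'\quad\text{whenever } v'+v''\in\widetilde Z .
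\]
Let $u$ be a basis vector of $F''$, and let $y,y'\in F'$ lift $\psi(au),\psi(bu)$. Then $by-ay'\in\m^{t+1}F'$. If $by$ or $ay'$ has order at most $t$, their initial forms cancel. Since $a^*,b^*$ is regular, we can then raise the orders of $y$ and $y'$ by subtracting a pair $(aw,bw)$. After finitely many such steps we find $w(u)\in F'$ with $y\equiv aw(u)$ modulo $\m^{t+1-\alpha'}F'$.

Extend $w$ linearly to $F''\to F'$. For $v\in Z''$ we get $a\psi(v)=\psi(av)\equiv aw(v)$ modulo $\m^{t+1-\alpha'}F'$. As $a^*$ is a nonzerodivisor,
\begin{equation}\label{e:approx}
\psi(v)\equiv w(v)\pmod{\m^\tau F'}\qquad\text{for all }v\in Z''.
\end{equation}
Let $G=\{u+w(u):u\in F''\}$, so that $F=F'\oplus G$, and let $M_1$ be the image of $G$ in $M$. By \eqref{e:approx},
\begin{equation}\label{e:consequences}
Z\subseteq\m^\tau F'\oplus\m G\qquad\text{and}\qquad(\ann_PL)M_1\subseteq\m^\tau M .
\end{equation}
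Proposition \ref{p:star}(3), applied to $a^*,b^*$, and Nakayama's lemma give $\m^nR=a\m^{n-\alpha}R+b\m^{n-\alpha'}R$. Therefore
\[
\m^nM_1\subseteq\m^{n-t_0+\tau}M=0 .
\]

If $\m L=0$, then \eqref{e:consequences} gives $\m^{n-1}M_1\subseteq\m^{n-2+\tau}M=0$. A basis vector of $G$ then gives a cycle in $\Kos_0(M)$ that is killed by $B$ and does not lie in $\m M$. This contradicts Lemma \ref{l:cycle}. So $\m L\neq0$.

\emph{Step 5: the contradiction.} Set $X=\m M_1+\m^{c+1}M$. Then $\m^{n-1}X=0$ and $\m^{n-1}M\subseteq\m X$. The surjection $M\to L$ carries $X$ onto $\m L$, and \eqref{e:consequences} gives
\[
M/X\cong F'/\m^{c+1}F'\ \oplus\ L/\m L .
\]
By Fact \ref{f:ext} and Lemma \ref{l:elementary}, $\Ext_P(M/X,k)$ is elementary. Apply $\Ext_\Gamma(-,k)$ to Lemma \ref{l:split}. We find that
\[
\rho^*=(\delta^*,b_1^*,\dots,b_q^*)
\]
is a split injection of graded $\cS$-modules from $\cE=\Ext_P(X,k)$ to a finite sum of shifts of $\Ext_P(M/X,k)$. In particular $\cE$ is elementary.

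Choose a nonzero $P$-linear map $\m L\to k$. We write $\varphi$ for this map, and also for its composite with $X\to\m L$, which is an element of $\cE^0$. Let $u_j$ be minimal generators of $L$, and let $u_j^*\colon M/X\to L/\m L\to k$ be the dual functionals. Define $\xi_j\in Q_1^*=k^e$ by $\xi_j(x)=\varphi(xu_j)$. Comparing the sequence $0\to X\to M\to M/X\to0$ with $0\to\m L\to L\to L/\m L\to0$ yields
\[
\delta^*\varphi=\pm\textstyle\sum_j\xi_ju_j^* .
\]
This is a nonzero element of the $\cS$-free summand $\Ext_P(L/\m L,k)$. So $\varphi$ is not $\cS$-torsion.

Let $p_1,\dots,p_i$ be a basis of the span of the $\xi_j$, and set $\theta=p_1\cdots p_i\varphi$. Since $i\leqslant c$, Lemmas \ref{l:anisotropic} and \ref{l:clifford} show that $\theta\notin(\chi)\cE$.

On the other hand, each $p_1\cdots p_i\xi_j$ vanishes in the exterior algebra, so
\[
\delta^*\theta=\pm p_1\cdots p_i\,\delta^*\varphi\in(\chi)\Ext_P(M/X,k).
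\]
Moreover, $\theta$ is pulled back from $\Ext_P(k,k)$ along $\varphi\colon X\to k$. Each $b_l$ has image in $\m\Kos(X)$, which $\Kos(\varphi)$ annihilates, so $b_l^*\theta=0$. Since $\rho^*$ is a split injection of $\cS$-modules, we conclude that $\theta\in(\chi)\cE$. This contradiction shows that $E=0$, and so $M$ is free by Step 2.
\end{proof}

\section{Test modules over graded rings}\label{s:examples}

We now show that over an algebraically closed field, lines through the origin provide enough test modules.

\begin{fact}\label{f:avramov}
Let $(Q,\m)$ be a regular local ring with algebraically closed residue field, and let $I'\subseteq\m^2$ be generated by a regular sequence. A finitely generated $Q/I'$-module has finite projective dimension if it has finite projective dimension over $Q/(g)$ for every $g\in I'\smallsetminus\m I'$; see \cite{VPD,AvBu}.
\end{fact}

\begin{theorem}\label{t:graded}
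Let $k$ be algebraically closed, let $Q=k[x_1,\dots,x_e]_\m$, and let $R=Q/I$, where $I\subseteq\m^2$ is generated by forms and has height $h$. There are quotients $S_1,\dots,S_h$ of $R$, each of the form $k[y]/(y^s)$, such that the following are equivalent:
\begin{enumerate}
\item $R$ is a complete intersection;
\item every finitely generated $R$-module is proxy small;
\item $S_1,\dots,S_h$ are proxy small over $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p\in k^e$ lie outside the zero set of $I$. The substitution $x\mapsto py$ carries $I$ onto an ideal $(y^s)$, and so defines a quotient $S_p=k[y]/(y^s)$ of $R$. Let $\lambda_p(g)$ be the coefficient of $y^s$ in $g(py)$. This is a nonzero homogeneous functional on $I/\m I$. If $\lambda_p(g)\neq0$, then $S_p$ is the quotient of $Q/(g)$ by a regular sequence of linear forms.

The common kernel of the $\lambda_p$ is a graded subspace of $I/\m I$. Choose forms in $I$ whose classes are a basis of a complement. No $\lambda_p$ vanishes on all of these forms, so they have the same zero set as $I$. By the Nullstellensatz and Krull's theorem there are at least $h$ of them. Thus we can choose $p_1,\dots,p_h$ with the $\lambda_{p_i}$ linearly independent. Set $S_i=S_{p_i}$.

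The implication (1)$\Rightarrow$(2) is \cite[Theorem 9.4]{DGI}, and (2)$\Rightarrow$(3) is clear. For (3)$\Rightarrow$(1) we intersect supports, as in \cite{BGP}. Choose $g_1,\dots,g_h\in I$ with $\lambda_{p_i}(g_j)=\delta_{ij}$. By prime avoidance \cite[Theorem 124]{Kap}, we may adjust them by elements of $\m I$ so that they form a regular sequence. Let $I'$ be the ideal they generate.

For $g\in I'\smallsetminus\m I'$, some $\lambda_{p_i}(g)$ is nonzero, so $S_i$ is perfect over $Q/(g)$. By Fact \ref{f:proxy} so is $\Kos(R)$, and hence so is $R$. By Fact \ref{f:avramov}, $R$ has a finite free resolution over $Q/I'$. The annihilator of a module with a finite free resolution is zero or contains a nonzerodivisor. Since $I/I'$ has height zero, $I=I'$.
\end{proof}

\begin{example}
The ring in Theorem \ref{t:main} does have a finite length module that is not proxy small. Take a closed point of a general zero-dimensional linear section of $Y_k$, with residue field $K$, so that $[K:k]\leqslant2^c$. It gives a finite graded map $P\to K[y]$. Choose $g\in J_n$ with nonzero image. Then
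\[
M=K[y]/(y^n)=K[y]/gK[y]
\]
is an $R$-module with at most $2^c$ generators, and it has finite projective dimension over $Q_\m/(g)$. The ring $A_\m$ is Golod and is not a hypersurface, so its cohomological support is full \cite[Section 4]{BGP2}. Hence $A_\m$, and therefore $R$, has infinite projective dimension over $Q_\m/(g)$. By Fact \ref{f:proxy}, $M$ is not proxy small. The least number of generators of a non-proxy small $R$-module thus lies between $c+1$ and $2^c$.
\end{example}

In our construction both the field and the embedding dimension depend on $r$. We do not know whether either dependence can be removed.

\begin{question}
Do rings with the two properties in Theorem \ref{i:1} exist for all $r$ in a fixed embedding dimension? Do they exist for all $r$ with algebraically closed residue field? By Theorem \ref{i:2}, rings of the second kind cannot be standard graded.
\end{question}

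\end{document}
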